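\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Rey}{\mathrm{Re}'}
\begin{document}
\title{Forchheimer's Law for Turbulent Flow through Disordered Porous Media
at All Reynolds Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The friction law of a two-dimensional site-percolation medium is studied
analytically for the steady Reynolds-averaged Navier-Stokes equations with a
two-equation closure. For the $\kappa$-$\omega$ model we prove that solutions
exist and that all of them obey Forchheimer's equation up to a constant
factor. This holds at every Reynolds number and every porosity between the
percolation threshold and one, with a factor independent of the sample size.
The inertial coefficient at low Reynolds number is found exactly. With the
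usual $\kappa$-$\epsilon$ values of the closure constants, the resulting
Forchheimer equation is a sharp lower bound at all Reynolds numbers. The
participation function is shown to stay uniformly below unity. For the
$\kappa$-$\epsilon$ model itself, bounds of the same form are proved provided
that the mixing length stays bounded below.
\end{abstract}

\section{Introduction}

Slow flow through a porous medium obeys Darcy's law, $G=\nu U/K$. Here $G$ is
the mean pressure drop per unit length and unit density, $U$ is the mean
velocity, $\nu$ the kinematic viscosity and $K$ the permeability. Faster flows
are usually described by Forchheimer's equation \cite{Dullien},
\begin{equation}\label{forch}
G=\alpha\nu U+\beta U^2,\qquad\text{or}\qquad f-1=\frac1{\Rey},
\end{equation}
where $\alpha=1/K$, $f=G/(\beta U^2)$ and $\Rey=\beta U/(\alpha\nu)$. In the
turbulent range the support for eq.~(\ref{forch}) is experimental and
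numerical \cite{Kuwahara,Jadidi}.

Andrade et al.\ \cite{Andrade} tested eq.~(\ref{forch}) by laminar simulations
in site-percolation media. Vasconcelos, Costa and Almeida \cite{VCA} added the
$\kappa$-$\epsilon$ model of turbulence. On $64\times64$ lattices with
porosities $0.7$, $0.8$ and $0.9$, and with fitted $\alpha$ and $\beta$, they
found agreement up to $\Rey\approx1$, or $\Rey\approx10$ at the highest
porosity. They also saw the participation function pass between two plateaus,
the upper one below unity.

Rigorous work has concentrated on upper bounds for the dissipation. The methods
of Constantin, Doering and Foias \cite{DCF} have been carried over to
one-equation and ensemble eddy viscosity models in periodic boxes and shear
flows \cite{Layton}. For general closures they give a bound in terms of the
unknown mean eddy viscosity \cite{LS}. For two-equation models, the closest
works construct weak solutions of Kolmogorov's model \cite{BM,MN}. Mielke and
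Naumann \cite{MN} also bound its length scale from below in a periodic box.
Their comparison argument starts from the initial data and uses the absence of
production in the frequency equation. We know of no earlier two-sided friction
law for a two-equation model in a porous medium. The difficulty is that such a
model selects its own length scale. If that scale collapsed, the eddy viscosity
would disappear with it.

Our sample is an $N\times N$ lattice of unit cells, periodic in the flow
direction $x_1$ and bounded by solid walls at $x_2=0$ and $x_2=N$. Each cell is
independently void with probability $e$, and is otherwise an obstacle. We take
$e_c<e<1$, where $e_c\approx0.593$ is the site percolation threshold. The flow
domain $\Omega$ is the component of the void that winds around the period. It
is unique with probability tending to one (Lemma~\ref{perc}). We write
\[
\av{\Phi}=N^{-2}\int_\Omega\Phi,\qquad \varphi=\av1,\qquad U=\av{u_1},\qquad
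\pi=\frac{\av{|u|^2}^2}{\varphi\,\av{|u|^4}}.
\]
The last quantity is the continuum form of the participation function of
\cite{Andrade,VCA}.

Our goal is to replace the numerical test of eq.~(\ref{forch}) by a theorem
valid at all Reynolds numbers. For the $\kappa$-$\omega$ model we will prove
\begin{equation}\label{main}
\frac{\nu U}{K}+\theta\beta_0U^2\;\le\;G\;\le\;
C\Big(\frac{\nu U}{K}+\beta_0U^2\Big),\qquad
\beta_0=\frac{\ell_0^2}{\varphi^{1/2}K^{3/2}},
\end{equation}
where $\ell_0$ is the mixing length at the walls and $C$ does not depend on
$N$. The factor $\theta$ is $1$ for the closure constants used in \cite{VCA},
and $1/\sqrt3$ for those of Wilcox. The main step, Lemma~\ref{mix}, shows that
the length scale cannot collapse.

\section{Turbulent Flow and the Two-Equation Models}

Let $Du$ be the symmetric part of $\nabla u$, let $S^2=2|Du|^2$, and let
$\nu_t$ be the eddy viscosity. The steady Reynolds-averaged equations are
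\begin{equation}\label{mom}
u\cdot\nabla u-\nabla\cdot[2(\nu+\nu_t)Du]+\nabla p=G\hat x_1,
\qquad\nabla\cdot u=0,
\end{equation}
with $p$ periodic. We prescribe $\nu\ge0$ and $U>0$, and the constant $G$ is
unknown. Let $\kappa$ be the turbulent kinetic energy and $\epsilon$ its
dissipation rate. Put
\[
\omega=\frac\epsilon\kappa,\qquad \nu_t=C_\mu\frac\kappa\omega,\qquad
r=\frac{\nu_tS^2}{\epsilon},\qquad
d_i=\nu+\frac{\nu_t}{\sigma_i}\quad(i=\kappa,\omega,\epsilon),
\]
with $C_\mu=0.09$. The transport equations are
\begin{align}
u\cdot\nabla\kappa-\nabla\cdot(d_\kappa\nabla\kappa)
 &=\kappa\omega(r-1),\label{keq}\\
u\cdot\nabla\omega-\nabla\cdot(d_\omega\nabla\omega)
 &=\omega^2(ar-b),\label{weq}\\
u\cdot\nabla\epsilon-\nabla\cdot(d_\epsilon\nabla\epsilon)
 &=\epsilon\omega(C_{1\epsilon}r-C_{2\epsilon}).\label{eeq}
\end{align}
The $\kappa$-$\epsilon$ model consists of eqs.~(\ref{mom}), (\ref{keq}) and
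(\ref{eeq}), with $C_{1\epsilon}=1.44$, $C_{2\epsilon}=1.92$,
$\sigma_\kappa=1$ and $\sigma_\epsilon=1.3$. The $\kappa$-$\omega$ model uses
eq.~(\ref{weq}) in place of eq.~(\ref{eeq}). For it we allow any constants with
\begin{equation}\label{const}
0\le a\le\tfrac59,\qquad b\ge\tfrac35,\qquad
\tfrac23\le\sigma_\kappa/\sigma_\omega\le\tfrac32 .
\end{equation}
This covers Wilcox's standard values \cite{Wilcox}, which in our normalization
are $a=5/9$, $b=5/6$ and $\sigma_\kappa=\sigma_\omega=2$. It also covers the
\emph{$\kappa$-$\epsilon$ constants}
\[
a=C_{1\epsilon}-1=0.44,\quad b=C_{2\epsilon}-1=0.92,\quad
\sigma_\kappa=1,\quad\sigma_\omega=1.3 .
\]
With these the two models have the same sources, and differ only in whether
$\omega$ or $\epsilon$ diffuses. We set $\theta=1$ if $a\le9/20$, and
$\theta=1/\sqrt3$ otherwise.

The mixing length is $\ell=C_\mu^{3/4}\kappa^{3/2}/\epsilon$. It satisfies
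\begin{equation}\label{alg}
\nu_t=C_\mu^{-1/2}\ell^2\omega=C_\mu^{1/4}\ell\kappa^{1/2},\qquad
\epsilon=C_\mu^{-3/2}\ell^2\omega^3,\qquad r=\ell^4S^2/\nu_t^2 .
\end{equation}
On all solid surfaces we impose
\begin{equation}\label{wall}
u=0,\qquad\partial_n\kappa=0,\qquad\ell=\ell_0 .
\end{equation}
These are the logarithmic wall functions \cite{Launder} for a rough wall,
evaluated at the roughness length. Thus $\ell_0>0$ is that length times the
von K\'arm\'an constant. We write $\lambda=\ell_0/\ell$, so that $\lambda=1$ on
the walls.

Let $V$ be the space of solenoidal fields in $H_0^1(\Omega)$. By a
\emph{solution} we mean $u\in V$, together with $\kappa,\omega\in H^1(\Omega)$
that lie between two positive constants and have $\lambda=1$ on
$\partial\Omega$. The equations are required to hold weakly. The test functions
are $V$ for eq.~(\ref{mom}), $H^1\cap L^\infty$ for eq.~(\ref{keq}), and
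$H^1_0\cap L^\infty$ for eq.~(\ref{weq}) or (\ref{eeq}). Where two obstacles
touch at a corner, the two void quadrants are treated separately, so that
$\Omega$ is locally Lipschitz.

Put $\Sigma=\av{S^2}=\av{|\nabla u|^2}$ and $E=\av{\nu_tS^2}$. Testing
eq.~(\ref{mom}) with $u$ and eq.~(\ref{keq}) with $1$ gives
\begin{equation}\label{energy}
GU=\nu\Sigma+E,\qquad E=\av\epsilon .
\end{equation}
The Stokes flow $u^S$ minimizes $\av{|\nabla v|^2}$ among $v\in V$ with
$\av{v_1}=1$, and the minimum is $1/K$. Hence
\begin{equation}\label{stokes}
\av{\nabla u:\nabla u^S}=U/K,\qquad
\Sigma=U^2/K+\av{|\nabla(u-Uu^S)|^2}.
\end{equation}
Multiplying $u,\nu,\omega$ by a positive constant and $\kappa,G$ by its square
maps solutions to solutions. We may therefore take $U=1$ when convenient.

\section{Estimates}

Below, $c$ and $C$ denote positive constants. They may depend on $\ell_0$ and
on the closure constants, but never on $\nu$, $U$ or the solution. Any
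dependence on the sample is stated.

Let $F(\kappa,\omega)$ be a $C^1$ function, smooth up to the curve $\lambda=1$
from either side, with $F_\omega=0$ on that curve. Then $F_\kappa$ and
$F_\omega$ are admissible test functions in eqs.~(\ref{keq}) and (\ref{weq}).
The advective terms add up to $\av{u\cdot\nabla F}=0$, and so
\begin{equation}\label{id}
\av Q=\big\langle\omega\,[(r-1)\kappa F_\kappa+(ar-b)\omega F_\omega]
\big\rangle .
\end{equation}
Here, with $X=\nabla\log\kappa$ and $Y=\nabla\log\omega$,
\begin{gather*}
Q=d_\kappa A_1|X|^2+(d_\kappa+d_\omega)A_2\,X\cdot Y+d_\omega A_3|Y|^2,\\
(A_1,A_2,A_3)=(\kappa^2F_{\kappa\kappa},\ \kappa\omega F_{\kappa\omega},\
\omega^2F_{\omega\omega}).
\end{gather*}
By eq.~(\ref{const}), $(d_\kappa+d_\omega)^2\le\frac{25}6d_\kappa d_\omega$.
Thus $Q\ge0$ whenever $A_1,A_3\ge0$ and $A_1A_3\ge\frac{25}{24}A_2^2$.

Combinations of the turbulence variables with signed sources were used by
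Mohammadi and Pironneau \cite{MP}. Convex entropies are a standard device for
diffusion systems; see \cite{HH} for turbulence models. What is particular to
our argument is the following choice of $F$.

\begin{lemma}\label{mix}
In any sample, every solution of the $\kappa$-$\omega$ model satisfies
\begin{gather}
\av{r\lambda^4}\le\varphi/\theta^2,\qquad\av\lambda\le\tfrac65\varphi,
\label{key}\\
\big\langle\kappa^{-1/2}\max(1,\lambda)\,
(d_\kappa|X|^2+d_\omega|Y|^2)\big\rangle\le C\varphi .\label{grad}
\end{gather}
\end{lemma}

\begin{proof}
Take $F=\kappa^{-1/2}\Psi(\lambda)$ with $\Psi'(1)=0$. Since
$\omega\kappa^{-1/2}=C_\mu^{3/4}\lambda/\ell_0$, we have
\[
\kappa F_\kappa=-\tfrac12\kappa^{-1/2}(\Psi+\lambda\Psi'),\qquad
\omega F_\omega=\kappa^{-1/2}\lambda\Psi',
\]
and eq.~(\ref{id}) becomes
\begin{gather}
2\ell_0C_\mu^{-3/4}\av Q+\av{r\,g(\lambda)}=\av{h(\lambda)},\label{gh}\\
g=\lambda[\Psi+(1-2a)\lambda\Psi'],\qquad
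h=\lambda[\Psi-(2b-1)\lambda\Psi'].\nonumber
\end{gather}
Choose
\[
\Psi=1\quad(\lambda\le1),\qquad
\Psi=\lambda^5+5\lambda^{-1}-5\quad(\lambda\ge1).
\]
For $\lambda\le1$ we get $g=h=\lambda$ and
$Q=\frac34\kappa^{-1/2}d_\kappa|X|^2$. For $\lambda>1$,
\begin{gather*}
g=(6-10a)\lambda^6+10a-5\lambda,\qquad
h=6-5\lambda-(10b-6)(\lambda^6-1),\\
\kappa^{1/2}(A_1,A_2,A_3)=\big(12\lambda^5-\tfrac{15}4,\ -15\lambda^5,\
20\lambda^5+10\lambda^{-1}\big).
\end{gather*}
We check the three terms of eq.~(\ref{gh}) in turn.

For $\lambda>1$ put $t=1/\lambda$. Since $t^5(1-t)\le5^5/6^6<1/14$,
\[
\frac{A_1A_3}{A_2^2}=\frac{240-75t^5+120t^6-\frac{75}2t^{11}}{225}
\ge\frac{240-75t^5(1-t)}{225}\ge\frac{73}{70}>\frac{25}{24}.
\]
Hence $Q\ge c\,\kappa^{-1/2}\lambda^5(d_\kappa|X|^2+d_\omega|Y|^2)$ there.

Next, $g\ge\theta^2\lambda^4$. This is clear for $\lambda\le1$. For
$\lambda\ge1$ the function $g$ is nonincreasing in $a$, so two values of $a$
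suffice. At $a=9/20$, the difference $g-\lambda^4$ vanishes at $\lambda=1$ and
has derivative $9\lambda^5-4\lambda^3-5\ge0$. At $a=5/9$,
\[
9g=(2\lambda^6+1)+(2\lambda^6+49-45\lambda)\ge3\lambda^4 .
\]
Here we used the arithmetic-geometric mean inequality in both brackets, and
$2(49/5)^5>(15/2)^6$ in the second.

Finally, $b\ge3/5$ gives $h\le\min(1,6-5\lambda)$ for all $\lambda$. Inserting
these facts in eq.~(\ref{gh}) proves eq.~(\ref{key}). It also proves
eq.~(\ref{grad}), except for the term in $Y$ on $\{\lambda\le1\}$.

For that term take $\Psi=\lambda^5+5\lambda^{-1}$ for all $\lambda$. Then
\[
g=(6-10a)\lambda^6+10a\ge0,\qquad h=10b-(10b-6)\lambda^6\le10b .
\]
The part $\lambda^5$ contributes a nonnegative form to $Q$, because
$12\cdot20/15^2>25/24$. So
$Q\ge10\kappa^{-1/2}\lambda^{-1}d_\omega|Y|^2$, and eq.~(\ref{gh}) gives the
missing bound.
\end{proof}

The next lemma bounds the eddy viscosity from above.

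\begin{lemma}\label{eddy}
For a solution of either model in any sample, the function
$w=\nu_t^{1/2}(1-\lambda)_+$ belongs to $H_0^1(\Omega)$, and
\[
\nu_t\le2w^2+C\omega,\qquad\av{|\nabla w|^2}\le C\av\omega,\qquad
\av\omega\le CE^{1/3}\av\lambda^{2/3}.
\]
\end{lemma}

\begin{proof}
We have $\nu_t^{1/2}\le w+\lambda\nu_t^{1/2}$, and $\lambda^2\nu_t$ is a
constant multiple of $\omega$ by eq.~(\ref{alg}). This gives the first bound.
The third follows from $\omega=C\epsilon^{1/3}\lambda^{2/3}$ and H\"older's
inequality.

For the second, note that eq.~(\ref{id}) also holds for the
$\kappa$-$\epsilon$ model, with $F=F(\kappa,\epsilon)$. One replaces
$\omega F_\omega$, $d_\omega$, $Y$, $a$, $b$ by $\epsilon F_\epsilon$,
$d_\epsilon$, $\nabla\log\epsilon$, $C_{1\epsilon}$, $C_{2\epsilon}$, and
likewise in $A_2$ and $A_3$. Then $\lambda$ is proportional to $\kappa^{-j}$
times the second variable, with $j=1/2$ for $\omega$ and $j=3/2$ for
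$\epsilon$. Take
\[
F=(\lambda-1-\log\lambda)\mathbf 1_{\lambda<1}-7\log\kappa .
\]
Then $\kappa F_\kappa=j(1-\lambda)_+-7\in[-7,0]$ and
$\omega F_\omega=-(1-\lambda)_+\in[-1,0]$. The right side of eq.~(\ref{id}) is
therefore at most $(7+b)\av\omega$.

For $\lambda\ge1$ we have $Q=7d_\kappa|X|^2$. For $\lambda<1$,
\[
A_1=7+j^2\lambda-j(1-\lambda)\ge\tfrac{11}2,\qquad A_2=-j\lambda,\qquad A_3=1.
\]
The cross term in $Q$ is at most
$\frac{75}{16}d_\kappa|X|^2+\frac12d_\omega|Y|^2$ in modulus. So
$Q\ge c\,\nu_t(|X|^2+|Y|^2)\ge c|\nabla w|^2$ there. Elsewhere $\nabla w=0$
almost everywhere.
\end{proof}

We now describe what is needed from the pore space. Let $\delta(x)$ be the
distance to the solid, with everything beyond the two walls counted as solid.
We call a sample \emph{regular} with constants $R,\tau,M$ if
\begin{itemize}
\item[(i)] exactly one component of the void winds around the period;
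\item[(ii)] every rectifiable curve joining the two walls has length at least
$\tau N$ inside the set $\mathcal A=\{1/4\le\delta\le R\}$;
\item[(iii)] the lengths $n_i$ of the maximal vertical runs of void cells
satisfy $\sum n_i^3\le MN^2$.
\end{itemize}
Any sample with property (i) is regular for some constants. The point is that
the constants can be chosen independently of $N$.

\begin{lemma}\label{perc}
For $e_c<e<1$ there are $R,\tau,M>0$ such that the sample is regular with
probability tending to one as $N\to\infty$.
\end{lemma}

\begin{proof}
A \emph{chain} is a sequence of cells, or of blocks, touching along edges or at
corners. We use the following classical fact \cite{Kesten}. For $e>e_c$, the
probability that a chain of obstacles joins a given cell to distance $m$ is at
most $C\exp(-cm)$, with $c,C$ depending on $e$. If (i) fails, planar duality
gives a chain of obstacles that joins the walls or winds around the period.
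This has probability at most $CN^2\exp(-cN/3)$.

For (ii) we use a standard block argument. Tile the sample with rectangular
blocks of cells with sides between $m$ and $2m$. Call a block not adjacent to a
wall \emph{good} if it contains an obstacle and no chain of obstacles crosses
the ring of its eight neighbours. A block fails to be good with probability at
most $q(m)$, where $q(m)\to0$. Fix $m$ with $16q^{1/50}<1$ and put $R=6m$.

The ring of a good block contains a circuit of void cells around the block. The
polygon through their centres has $\delta\ge1/2$, and $\delta\le R$ throughout
the ring. A curve that joins the walls and visits the block must cross this
polygon. It therefore has length at least $1/4$ in the part of $\mathcal A$
inside the ring. Each point lies in at most eight rings.

Such a curve visits a chain of $n=\lfloor N/2m\rfloor-2$ distinct blocks, none
adjacent to a wall, that starts in the second row. There are at most $N8^n$ of
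these chains. Among any $n/2$ blocks, at least $n/50$ have disjoint $3\times3$
neighbourhoods. The probability that some chain has fewer than $n/2$ good
blocks is thus at most $N16^nq^{n/50}\to0$. Outside this event every curve has
length at least $n/64$ in $\mathcal A$, which proves (ii).

For (iii), the values of $N^{-1}\sum n_i^3$ in different columns are
independent. Their first two moments are bounded by $\sum_kk^3e^k$ and
$\sum_kk^6e^k$. Chebyshev's inequality gives the claim.
\end{proof}

\begin{lemma}\label{press}
In a regular sample, $K$ and $\varphi$ lie between positive constants, and
every solution of the $\kappa$-$\omega$ model satisfies
\begin{gather}
E\ge\theta\beta_0U^3,\qquad G\ge\nu U/K+\theta\beta_0U^2,\label{low}\\
G\le C(\nu U+U^2),\qquad\Sigma\le CU^2 .\label{up}
\end{gather}
The constants depend on the sample only through $R,\tau,M$.
\end{lemma}

\begin{proof}
By eq.~(\ref{alg}), the first bound in eq.~(\ref{key}) says that
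$\av{S^2/\nu_t^2}\le\varphi/(\theta^2\ell_0^4)$. H\"older's inequality gives
$\Sigma\le E^{2/3}\av{S^2/\nu_t^2}^{1/3}$, so
\begin{equation}\label{prandtl}
E\ge\theta\ell_0^2\varphi^{-1/2}\Sigma^{3/2}.
\end{equation}
Together with eqs.~(\ref{energy}) and (\ref{stokes}) this proves
eq.~(\ref{low}).

For the upper bound we test eq.~(\ref{mom}) with a fixed field, as in
\cite{DCF,LS}. Let $\chi(x)$ be the infimum, over curves from the lower wall to
$x$, of their length inside $\mathcal A$. Truncate it at the value $\tau N$.
This function is $1$-Lipschitz and locally constant outside $\mathcal A$. By
(ii) it equals $0$ on the lower wall and $\tau N$ on the upper one. Mollify it
over a radius $1/8$ and put $v=\tau^{-1}(\partial_2\chi,-\partial_1\chi)$.

The field $v$ is solenoidal and vanishes near the solid. It also vanishes
outside $\mathcal B=\{\delta\le R+1\}$, and $|v|+|\nabla v|\le C$. The integral
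of $v_1$ over the void is $N^2$. A component that does not wind contributes
nothing to it, since $x_1$ is single valued there. Hence $v|_\Omega\in V$ and
$\av{v_1}=1$, which gives $K\ge c$ and $\varphi\ge c$. Poincar\'e's inequality
on each vertical run, with (iii), gives $K\le M/12$.

Every cell that meets $\mathcal B$ lies in a square of bounded size containing
a solid cell. Poincar\'e's inequality in these squares gives
$\av{\Phi^2\mathbf 1_{\mathcal B}}\le C\av{|\nabla\Phi|^2}$ for
$\Phi\in H_0^1(\Omega)$. We apply this to $u$ and to $w$. By
eq.~(\ref{prandtl}) and Lemmas~\ref{mix} and~\ref{eddy},
\[
\av{|u|^2\mathbf 1_{\mathcal B}}\le C\Sigma\le CE^{2/3},\qquad
\av{\nu_t\mathbf 1_{\mathcal B}}\le CE^{1/3}.
\]
Testing eq.~(\ref{mom}) with $v$ and using eq.~(\ref{energy}), we obtain
\begin{align*}
G&=\av{2(\nu+\nu_t)Du:Dv}-\av{u\otimes u:\nabla v}\\
&\le C\big[\nu\Sigma^{1/2}+E^{1/2}\av{\nu_t\mathbf 1_{\mathcal B}}^{1/2}
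+E^{2/3}\big]
\le C\big[(\nu GU)^{1/2}+(GU)^{2/3}\big].
\end{align*}
Therefore $G\le C(\nu U+U^2)$. For the bound on $\Sigma$, use
$\Sigma\le GU/\nu$ when $U\le\nu$ and $\Sigma\le C(GU)^{2/3}$ otherwise.
\end{proof}

The last two lemmas concern a fixed sample with property (i). Their constants
may depend on $\Omega$.

\begin{lemma}\label{point}
There are $C$ and $\eta>0$ such that every solution of the $\kappa$-$\omega$
model with $U=1$ and $\nu\ge0$ satisfies
\[
C^{-1}\le\kappa,\omega\le C,\qquad\|\nabla u\|_{L^{2+\eta}}\le C .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} By eq.~(\ref{alg}), $\kappa^{-1/2}d_i\ge c/\lambda$. So
eq.~(\ref{grad}) bounds $X$ and $Y$ in $L^2$. We use Trudinger's inequality
\cite{GT} in the following form. If $\|\nabla\Phi\|_{L^2}\le C$ on $\Omega$, or
on a disc of any radius, and $\bar\Phi$ is the mean of $\Phi$ there, then the
mean of $\exp(s|\Phi-\bar\Phi|)$ is bounded for each $s<\infty$.

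Let $\log W$ be the mean of $\log\omega$ over $\Omega$. Since $\log\lambda$
vanishes on the walls, it is bounded in $H^1$. It follows that
\[
\omega/W,\qquad\kappa/W^2,\qquad\nu_t/W,\qquad\nu_*/(\nu+W),
\qquad\text{where }\nu_*=\nu+\nu_t,
\]
and their inverses are bounded in every $L^s$. In particular
$cW^3\le E\le CW^3$, and $W\ge c$ by eq.~(\ref{low}).

\emph{Step 2.} Put $J=\nu_*S^2$. By Lemma~\ref{press},
$\av J=G\le C(\nu+W)$, and $u$ is bounded in $H^1$. Cover $\bar\Omega$ by
finitely many fixed discs, in each of which $\Omega$ is the whole disc or a
sector. In each of them extend $u$ by zero and $\log\nu_*$ as an $H^1$
function. The gradient of the extension is bounded in $L^2$, because
$|\nabla\log\nu_*|\le|X|+|Y|$ in $\Omega$.

Let $B$ be a disc of radius $\rho$ with $4B$ inside one of the fixed discs, and
let $[\,\cdot\,]_B$ denote the mean over $B$. Take a stream function of $u$. If
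$2B$ lies in the fluid, subtract from it the stream function of a suitable
rigid motion. Otherwise subtract its constant value on the solid, which then
contains a quarter disc of radius $2\rho$ inside $4B$. In both cases the Korn,
Poincar\'e and Sobolev inequalities give, for the difference $z$,
\[
\big[(\rho^{-2}|z|+\rho^{-1}|\nabla z|)^4\big]_{2B}^{1/4}
\le C\,[S^{4/3}]_{4B}^{3/4}.
\]
Let $\zeta$ be a cutoff between $B$ and $2B$. Test eq.~(\ref{mom}) with the
field whose stream function is $\zeta^4z$. The term in $G$ vanishes, and the
inequalities of Young and H\"older give
\[
[J]_B\le C[\nu_*^2]_{4B}^{1/2}[S^{4/3}]_{4B}^{3/2}+C[|u|^4/\nu_*]_{4B}
\le C[J^{3/4}]_{4B}^{4/3}+C[|u|^4/\nu_*]_{4B}.
\]
The last step uses $[\nu_*^2]_{4B}^{1/2}[\nu_*^{-6}]_{4B}^{1/6}\le C$, from
Trudinger's inequality.

Gehring's lemma \cite[Ch.~V]{Giaquinta} states that such a reverse H\"older
inequality on all discs implies, for some $\eta>0$,
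\[
\|J\|_{L^{1+\eta}}\le C\big(\|J\|_{L^1}+\||u|^4/\nu_*\|_{L^2}\big).
\]
The right side is at most $C(\nu+W)$. After decreasing $\eta$, the inequalities
of H\"older and Korn bound $\nabla u$ in $L^{2+\eta}$. Then
$cW^3\le\av{\nu_tS^2}\le CW$, so that $W\le C$.

\emph{Step 3.} Each of $\Phi=\kappa,\,-\log\kappa,\,\omega,\,-\log\omega$
satisfies
\[
u\cdot\nabla\Phi-\nabla\cdot(d\nabla\Phi)\le I,\qquad
I=\nu_tS^2,\ \omega,\ aC_\mu S^2,\ b\omega\ \text{ respectively},
\]
with $d=d_\kappa$ or $d_\omega$. For some $\eta>0$ each $I$ is bounded in
$L^{1+\eta}$, and $1/d$ is bounded in every $L^s$.

Let $A(t)=|\{\Phi>t\}|$ and take $t$ so large that $A(t)\le|\Omega|/2$. In the
last two cases take $t$ also above the wall values, which eq.~(\ref{wall})
bounds once $\kappa$ has been treated. Test with $(\Phi-t)_+$. The advective
term vanishes, and we get
$\|\nabla(\Phi-t)_+\|_{L^q}^2\le C\int I(\Phi-t)_+$ for every $q<2$. Sobolev's
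inequality then yields, for all large $s$ and $t'>t$,
\[
A(t')\le C(t'-t)^{-s}A(t)^{s\eta/(1+\eta)-1}.
\]
For large $s$ the last exponent exceeds one. Stampacchia's iteration \cite{KS}
then shows that $A$ vanishes at a bounded level.
\end{proof}

\begin{lemma}\label{exist}
The $\kappa$-$\omega$ model has a solution for every $\nu\ge0$ and $U>0$.
\end{lemma}

\begin{proof}
Take $U=1$. Let $Z$ be the Banach space of continuous triples
$(\tilde u,\log\tilde\kappa,\log\tilde\omega)$ on $\bar\Omega$, with $\tilde u$
solenoidal and zero on the walls. Compute $\nu_t$ and the $d_i$ from
$\tilde\kappa,\tilde\omega$. For $0<\xi\le1$ solve in turn the linear problems
\begin{gather*}
\xi\,\tilde u\cdot\nabla u-\nabla\cdot[2(\nu+\nu_t)Du]+\nabla p=G\hat x_1,
\qquad u\in V,\quad\av{u_1}=1,\\
-\nabla\cdot(d_\kappa\nabla\kappa)
=\xi\,(\nu_tS^2-\tilde\omega\kappa-u\cdot\nabla\kappa),\\
-\nabla\cdot(d_\omega\nabla\omega)
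=\xi\,(aC_\mu S^2-b\tilde\omega\omega-u\cdot\nabla\omega),
\end{gather*}
with the conditions (\ref{wall}). Call $T_\xi$ the resulting map to
$(u,\log\kappa,\log\omega)$.

On bounded sets of $Z$ these problems are uniformly elliptic. The argument of
Step 2 above bounds $u$ in some $W^{1,2+\eta}$, hence in a H\"older space.
Integrating the second equation gives
$\av{\tilde\omega\kappa}=\av{\nu_tS^2}\ge c$. The De Giorgi-Nash-Moser
estimates and the weak Harnack inequality \cite{GT}, with reflection for the
Neumann condition, give H\"older bounds and positive lower bounds for $\kappa$
and $\omega$, uniformly in $\xi$. So $T_\xi$ is compact. It is continuous
because the linear problems have unique solutions.

Testing with $\kappa$ shows that $\|\nabla\kappa\|_{L^2}^2=O(\xi)$. The family
thus extends continuously to $\xi=0$. There $\kappa$ is the constant
$\av{\nu_tS^2}/\av{\tilde\omega}$, and $\omega$ is the constant for which
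$\lambda=1$.

A fixed point with $\xi>0$ solves the model with the inertia multiplied by
$\xi$ and the $d_i$ divided by $\xi$. The preceding lemmas used only
$d_i\ge c\nu_t$ and $2/3\le d_\omega/d_\kappa\le3/2$. Hence Lemma~\ref{point}
bounds all these fixed points.

Let $L\subset Z$ be the affine subspace on which $\kappa$ and $\omega$ are
constants with $\lambda=1$. The map $T_0$ takes values in $L$. On $L$ it is a
constant $z_0$, namely $u=u^S$ and $\kappa=C_\mu^{-1/2}\ell_0^2/(K\varphi)$.
So $z_0$ is the only fixed point of $sT_0+(1-s)z_0$ for $0\le s\le1$. The
Leray-Schauder degree is therefore one, and $T_1$ has a fixed point.
\end{proof}

\section{Results and conclusion}

From now on $f$ and $\Rey$ are defined with $\alpha=1/K$ and $\beta=\beta_0$,
so that no parameter is fitted.

\begin{theorem}\label{t1}
Let $e_c<e<1$ and $\ell_0>0$, and assume eq.~(\ref{const}). There is a constant
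$C$, depending only on $e$, $\ell_0$ and the closure constants, such that with
probability tending to one as $N\to\infty$ the following holds. We have
$C^{-1}\le K,\beta_0\le C$. For all $\nu\ge0$ and $U>0$ the $\kappa$-$\omega$
model has a solution, and every solution satisfies
\[
\theta+\frac1{\Rey}\le f\le C\Big(1+\frac1{\Rey}\Big),\qquad\pi\le1-\frac1C .
\]
In particular, $f-1\ge1/\Rey$ for the $\kappa$-$\epsilon$ constants.
\end{theorem}

\begin{proof}
The bounds on $f$ are eq.~(\ref{main}). Everything except the bound on $\pi$
follows from Lemmas~\ref{perc}, \ref{press} and~\ref{exist}.

The vertical runs in $\Omega$ have total length $\varphi N^2$. By (iii) and
H\"older's inequality there are at least $cN^2$ of them. Let $H$ be the union
of the strips of height $t\le1$ at their lower ends, so that
$|H|\ge ct|\Omega|$. The no-slip condition and eq.~(\ref{up}) give
\[
\av{|u|^2\mathbf 1_H}\le t^2\Sigma\le Ct^2U^2\le Ct^2\av{|u|^2}.
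\]
The Cauchy-Schwarz inequality on $\Omega\setminus H$ now yields
$\pi\le(1-ct)/(1-Ct^2)^2$. This is less than one for a small fixed $t$.
\end{proof}

The lower bound (\ref{low}) uses neither the geometry nor the dimension. It
holds for solutions in any periodic Lipschitz pore space, in two or three
dimensions. The next theorem shows that for $\theta=1$ it is sharp, and it
describes the two ends of the curves in \cite{VCA}.

\begin{theorem}\label{t2}
Fix a sample with property (i). There is a constant $C_\Omega$ such that all
solutions of the $\kappa$-$\omega$ model satisfy
\[
\theta\beta_0\le\frac{G-\nu U/K}{U^2}\le C_\Omega,\qquad\pi\ge1/C_\Omega .
\]
As $\Rey\to0$, uniformly over all solutions,
\[
G=\frac{\nu U}K+\big(\beta_0+o(1)\big)U^2,\qquad\pi\to\pi(u^S).
\]
As $\Rey\to\infty$, every sequence of solutions scaled to $U=1$ has a
subsequence along which $f$ and $\pi$ converge to their values for a solution
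with $\nu=0$.
\end{theorem}

\begin{proof}
Take $U=1$. The bound on $\pi$ follows from $\av{|u|^2}\ge1$,
eq.~(\ref{up}) and Sobolev's inequality. Test eq.~(\ref{mom}) with $u^S$ and
with $u$. By eq.~(\ref{stokes}),
\begin{align}
G-\nu/K&=\av{2\nu_tDu:Du^S}-\av{u\otimes u:\nabla u^S}\label{excess}\\
&=\nu\av{|\nabla(u-u^S)|^2}+E.\nonumber
\end{align}
The first line is bounded by Lemma~\ref{point}.

Let $\nu\to\infty$. The second line shows that $u\to u^S$ in $H^1$, which gives
the limit of $\pi$. Since $d_i\ge\nu$, eq.~(\ref{grad}) and Lemma~\ref{point}
give $X,Y\to0$ in $L^2$. Along subsequences, $\kappa$ and $\omega$ therefore
tend boundedly and almost everywhere to constants with $\lambda=1$. In the
limit, $E=\av\epsilon$ and eq.~(\ref{alg}) give
$\ell_0^4/(K\nu_t^2)=\varphi$, that is, $\nu_t=K\beta_0$. Since
$\av{u^S\otimes u^S:\nabla u^S}=0$, the first line of eq.~(\ref{excess}) tends
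to $\nu_t/K=\beta_0$.

Let $\nu\to0$. By Lemmas~\ref{mix}, \ref{press} and~\ref{point}, there is a
subsequence along which $G$ converges, $(u,\kappa,\omega)$ converges weakly in
$H^1$ and almost everywhere, and $u$ converges uniformly. The limit solves
eq.~(\ref{mom}) with $\nu=0$. The identity $G=\av{(\nu+\nu_t)S^2}$ holds both
along the sequence and in the limit, so $Du$ converges strongly in $L^2$. We
may then pass to the limit in eqs.~(\ref{keq}) and (\ref{weq}).
\end{proof}

The scaled copies of a solution with $\nu=0$ have $G$ exactly proportional to
$U^2$ and constant $\pi$. They therefore give the possible heights of the upper
plateau.

For the $\kappa$-$\epsilon$ model we obtain less, because the functions used in
Lemma~\ref{mix} are not convex in $(\kappa,\epsilon)$.

\begin{theorem}\label{t3}
Consider the $\kappa$-$\epsilon$ model with the wall conditions (\ref{wall}).
\begin{itemize}
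\item[(a)] Let $0<\ell_1\le\ell_0$. In a regular sample, every solution with
$\ell\ge\ell_1$ satisfies the bounds on $f$ and $\pi$ of Theorem~\ref{t1}, with
$\theta=(\ell_1/\ell_0)^2$. The constant $C$ depends only on
$R,\tau,M,\ell_0$ and $\ell_1$.
\item[(b)] In a sample with property (i), there are solutions for all small
$\Rey$ along which $\ell\to\ell_0$ uniformly and
$G=\nu U/K+(\beta_0+o(1))U^2$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Testing eq.~(\ref{keq}) with $\kappa^{-3/2}$ gives
$\av{r\lambda}\le\av\lambda$. Since $\lambda\le\ell_0/\ell_1$, we get
$\av{r\lambda^4}\le(\ell_0/\ell_1)^4\varphi$ and
$\av\lambda\le(\ell_0/\ell_1)\varphi$. These replace eq.~(\ref{key}), which is
the only part of Lemma~\ref{mix} used in Lemma~\ref{press}. Lemma~\ref{eddy}
covers both models, and the proof of the bound on $\pi$ is unchanged.

(b) Take $U=1$. In the map $T_1$ of Lemma~\ref{exist}, replace the third
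problem by
\[
u\cdot\nabla\epsilon-\nabla\cdot(d_\epsilon\nabla\epsilon)
+C_{2\epsilon}\tilde\omega\epsilon=C_{1\epsilon}C_\mu\tilde\kappa S^2,
\]
and set $\omega=\epsilon/\kappa$. Divide the three problems by $\nu$ and let
$\nu\to\infty$. By the estimates in that lemma, the map converges uniformly on
bounded sets. Its limit is given by $u=u^S$,
$\kappa=\av{\nu_tS^2}/\av{\tilde\omega}$ and $\lambda=1$.

Like $T_0$, this limit takes values in $L$ and equals $z_0$ on $L$. It thus has
degree one on every ball about $z_0$. For large $\nu$ there are therefore fixed
points tending to $z_0$, where $\nu_t=K\beta_0$. Eq.~(\ref{excess}) gives the
expansion of $G$ as before.
\end{proof}

The agreement with Forchheimer's equation in \cite{VCA} was observed for three
porosities, one lattice size and $\Rey$ up to about $10$. For the
$\kappa$-$\omega$ model, Theorem~\ref{t1} establishes the law up to a constant
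factor for all porosities in $(e_c,1)$, large samples of any size, all Reynolds
numbers and all solutions. It also proves that the participation function has
an upper limit smaller than unity. Theorem~\ref{t2} expresses the inertial
coefficient at low Reynolds number through the permeability, the porosity and
the wall length. That quadratic term is produced by the closure and its wall
law, since the Navier-Stokes equations themselves give a cubic first correction
\cite{Mei}.

The results have three limits. For the $\kappa$-$\epsilon$ model at high
Reynolds number they are conditional: Theorem~\ref{t3} shows that the law can
fail only through a collapse of the mixing length, and we have not excluded
this. We have not proved uniqueness at $\nu=0$, so the upper plateau is not
known to have a single height. Finally, the theorems concern the averaged
equations with the wall law (\ref{wall}) in a periodic sample, and not resolved
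Navier-Stokes turbulence.

\begin{thebibliography}{99}

\bibitem{Dullien} F. A. L. Dullien, {\it Porous Media: Fluid Transport and Pore
Structure} (Academic Press, New York, 1979).

\bibitem{Kuwahara} F. Kuwahara, Y. Kameyama, S. Yamashita, and A. Nakayama,
J. Porous Media {\bf 1}, 47 (1998).

\bibitem{Jadidi} M. Jadidi, {\it The origin and growth of inertial drag in
porous media}, arXiv:2612.49286.

\bibitem{Andrade} J. S. Andrade Jr., U. M. S. Costa, M. P. Almeida,
H. A. Makse, and H. E. Stanley, Phys. Rev. Lett. {\bf 82}, 5249 (1999).

\bibitem{VCA} H. H. M. Vasconcelos, U. M. S. Costa, and M. P. Almeida,
{\it Turbulent effects on fluid flow through disordered porous media},
arXiv preprint (February 2001).

\bibitem{DCF} C. R. Doering and P. Constantin, Phys. Rev. Lett. {\bf 69}, 1648
(1992); C. R. Doering and C. Foias, J. Fluid Mech. {\bf 467}, 289 (2002).

\bibitem{Layton} W. Layton and M. McLaughlin, arXiv:1907.10092; K. Kean,
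W. Layton, and M. Schneier, arXiv:2106.09855; W. Layton, arXiv:2603.11124.

\bibitem{LS} W. Layton and M. Schneier, arXiv:1911.02491.

\bibitem{BM} M. Bul\'{\i}\v{c}ek and J. M\'alek, {\it Large data analysis for
Kolmogorov's two-equation model of turbulence}, arXiv:1611.01184.

\bibitem{MN} A. Mielke and J. Naumann, {\it On the existence of global-in-time
weak solutions and scaling laws for Kolmogorov's two-equation model of
turbulence}, arXiv:1801.02039.

\bibitem{Wilcox} D. C. Wilcox, AIAA J. {\bf 26}, 1299 (1988).

\bibitem{Launder} B. E. Launder and D. B. Spalding, Comput. Methods Appl. Mech.
Eng. {\bf 3}, 269 (1974).

\bibitem{MP} B. Mohammadi and O. Pironneau, {\it Analysis of the K-Epsilon
Turbulence Model} (Wiley, Chichester, 1994).

\bibitem{HH} {\it An entropy stable formulation of two-equation turbulence
models with particular reference to the k-epsilon model}, arXiv:2504.17110.

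\bibitem{Kesten} L. Russo, Z. Wahrsch. Verw. Gebiete {\bf 56}, 229 (1981);
H. Kesten, {\it Percolation Theory for Mathematicians} (Birkh\"auser, Boston,
1982).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential
Equations of Second Order}, 2nd ed. (Springer, Berlin, 1983), Chs. 7 and 8.

\bibitem{Giaquinta} M. Giaquinta, {\it Multiple Integrals in the Calculus of
Variations and Nonlinear Elliptic Systems} (Princeton University Press, 1983).

\bibitem{KS} D. Kinderlehrer and G. Stampacchia, {\it An Introduction to
Variational Inequalities and Their Applications} (Academic Press, New York,
1980), Ch. II, Appendix B.

\bibitem{Mei} C. C. Mei and J.-L. Auriault, J. Fluid Mech. {\bf 222}, 647
(1991).

\end{thebibliography}
\end{document}
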